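\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp conditions for SHC asymptotics]{Necessary and sufficient conditions for the small time asymptotics of spectral heat content}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spectral heat content; finite perimeter; Minkowski content; capacity; L\'evy processes}

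\begin{document}

\begin{abstract}
Sarkar proved that the heat lost by a bounded $C^{1,1}$ open set under an isotropic process with negligible tails is, to first order, proportional to the perimeter. The case of $C^{1,\kappa}$ sets was left open. Among all open sets of finite volume and perimeter, we show that this law, in a form that needs no isotropy, holds for all processes with negligible tails if and only if the inner Minkowski content equals the perimeter. This covers all bounded Lipschitz sets. For each individual L\'evy process, with no symmetry or scaling assumption, we give a necessary and sufficient capacity condition on the set. As a consequence, the law for Brownian motion implies the law for every symmetric L\'evy process. In dimension at least two, finite boundary area suffices for the isotropic $\alpha$-stable process exactly when $\alpha\le1$.
\end{abstract}

\maketitle

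\section{Introduction and main results}

\subsection{Main results}
Let $X$ be a c\`adl\`ag process in $\R^d$, $d\ge1$, whose law $\P_x$ from the starting point $x$ is the law of $x+X$ under $\P=\P_0$. All our processes are translation invariant in this sense. They need not be Markov or symmetric. Throughout, $\Omega$ is a nonempty open set with finite volume $|\Omega|$ and finite perimeter $\Per(\Omega)$. Its reduced boundary is $\partial^*\Omega$, with outer normal $\nu$ and surface measure $\sigma=\cH^{d-1}|_{\partial^*\Omega}$. If $\tau_\Omega=\inf\{t\ge0:X_t\notin\Omega\}$, the spectral heat content (SHC) and the heat loss are
\[
Q^X_\Omega(t)=\int_\Omega\P_x(\tau_\Omega>t)\,dx,\qquad \cL(t)=|\Omega|-Q^X_\Omega(t).
\]
For a unit vector $v$ put
\[
\rho_t=\sup_{u\le t}|X_u|,\qquad m(t)=\E[\rho_t\wedge1],\qquad
\mu(t,v)=\E\Big[\sup_{u\le t}\langle X_u,v\rangle\wedge1\Big].
\]
We study the validity of the law
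\begin{equation}\label{eq:law}
\cL(t)\sim\cA(t):=\int\mu(t,\nu)\,d\sigma\qquad(t\downarrow0).
\end{equation}
For isotropic $X$, the quantity $\mu(t)=\mu(t,v)$ does not depend on $v$, and \eqref{eq:law} says that $\cL(t)/\mu(t)\to\Per(\Omega)$.

\begin{assumption}\label{ass}
$m(t)>0$ for $t>0$, and $\P(\rho_t>\eps)=o(m(t))$ as $t\downarrow0$ for every $\eps>0$.
\end{assumption}

For isotropic processes this is equivalent to the assumption of \cite{Sarkar}, by a union bound over the $2d$ coordinate directions.

Write $B(x,r)$ for an open ball and $B_r$ for the closed ball of radius $r$ about $0$. The only obstruction to \eqref{eq:law} turns out to be the \emph{thin part} of the complement at scale $s>0$, which is the compact set
\[
T_s=\big\{y\notin\Omega:\ |B(y,s)\setminus\Omega|\le\tfrac14|B_s|\big\}.
\]

\begin{theorem}\label{thm:all}
The following are equivalent.
\begin{enumerate}
\item[(i)] $r^{-1}|\{x\in\Omega:\dist(x,\partial\Omega)\le r\}|\to\Per(\Omega)$ as $r\downarrow0$.
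\item[(ii)] The law \eqref{eq:law} holds for every process satisfying Assumption~\ref{ass}.
\item[(iii)] The law \eqref{eq:law} holds for fractional Brownian motion with some Hurst index $H<1/d$.
\item[(iv)] $|T_s+B_s|=o(s)$ as $s\downarrow0$.
\end{enumerate}
\end{theorem}

Bounded Lipschitz sets satisfy these conditions (Proposition~\ref{prop:lip}). The assumption on the process cannot be weakened either.

\begin{proposition}\label{prop:nec}
If $m(t)>0$ for $t>0$ and \eqref{eq:law} holds for all cubes $(0,r)^d$, then $X$ satisfies Assumption~\ref{ass}.
\end{proposition}

A given process may obey the law on many sets that violate (i). For L\'evy processes we find all of them. For a Borel set $F$ let
\[
\cC_t(F)=\int_{\R^d}\P_x(X_u\in F\text{ for some }u\in[0,t])\,dx .
\]
This is comparable to a capacity of $F$; see \eqref{eq:cap}. Let $X$ be a L\'evy process with L\'evy measure $\Pi$. If $X$ has unbounded variation, put $\cM(t)=\cA(t)$. Otherwise $X_t=\gamma t+\sum_{u\le t}(X_u-X_{u-})$ for some $\gamma\in\R^d$, and we put
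\[
\cM(t)=t\int|\Omega\setminus(\Omega-y)|\,\Pi(dy)+t\int\langle\gamma,\nu\rangle^+d\sigma .
\]

\begin{theorem}\label{thm:levy}
Let $X$ be any L\'evy process that is not identically zero. Then $\liminf_{t\downarrow0}\cL(t)/\cM(t)\ge1$, and $\cL(t)\sim\cM(t)$ if and only if
\begin{equation}\label{eq:crit}
\cC_t(T_{m(t)})=o(m(t))\qquad(t\downarrow0).
\end{equation}
\end{theorem}

\subsection{Previous works}
For Brownian motion in smooth domains, \eqref{eq:law} goes back to van den Berg and Davies \cite{BD}. For rough sets, van den Berg \cite{Berg} bounded the heat loss in terms of the boundary layer, using a capacity density condition for the lower bound. Caputo and Rossi \cite{CR} obtained the first order term in metric measure spaces under an interior geodesic condition.

On bounded $C^{1,1}$ sets, Park and Song \cite{PS} treated isotropic stable processes, and Kobayashi and Park \cite{KP} treated isotropic L\'evy processes with regularly varying exponent. Lee and Park \cite{LP} proved $\cL\sim\cM$ on such sets for symmetric L\'evy processes whose jump density satisfies a lower scaling condition; the expression $\cA(t)$ appears there. For bounded variation, Grzywny, Park and Song \cite[Section~3]{GPS} identified $\cM$, proved the lower bound, and expressed the remainder through exits at $\partial\Omega$. They also treated arbitrary open subsets of $\R$ of finite measure for a class of symmetric processes. Our starting point is the theorem of Sarkar \cite[Theorem~1.1]{Sarkar}, which gives \eqref{eq:law} for all isotropic processes satisfying Assumption~\ref{ass} on bounded $C^{1,1}$ sets. That paper records the $C^{1,\kappa}$ case as open even for Brownian motion.

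The closest geometric results concern the volume of a set dilated by $rK$, with $K$ fixed and $r\downarrow0$. Kiderlen and Rataj \cite{KR1} found the first order term for sets of finite perimeter when $K$ is finite. Under condition (i), which was studied in \cite{ACV}, it was found for convex bodies $K$ by Chambolle, Lisini and Lussardi \cite{CLL}, and for compact $K$ in \cite[Section~4]{KR2}. The implication (i)$\Rightarrow$(ii) rests on a version of that last result which is uniform in $K$.

\subsection{Our contribution}
Theorem~\ref{thm:all} answers the question of \cite{Sarkar}, removes isotropy, and identifies the largest class of sets on which the law holds for all processes. Theorem~\ref{thm:levy} decides the law for each pair consisting of a L\'evy process and a set. In particular, the natural guess that $\cH^{d-1}(\partial\Omega)=\Per(\Omega)$ suffices is true for the Cauchy process and false for Brownian motion (Propositions~\ref{prop:stable} and~\ref{prop:ice}). For an individual non-L\'evy process other than those in (iii), we claim only that (i) is sufficient.

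As in Spitzer's work \cite{Spitzer}, we write the heat loss as an expected volume determined by the range of the path. The main new tool is Proposition~\ref{prop:key}, which holds with no regularity beyond finite perimeter. It shows that the error in the first order formula for this volume is controlled, from above and from below, by the volume that $T_s$ sweeps out along the path.

Section~\ref{sec:ex} contains applications and Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:erosion} proves the volume estimates and Section~\ref{sec:lower} derives the lower bound. The two theorems are proved in Sections~\ref{sec:all} and~\ref{sec:levy}.

\section{Examples}\label{sec:ex}

\subsection{Lipschitz and $C^{1,\kappa}$ sets}

\begin{proposition}\label{prop:lip}
Suppose there are $c,r_0>0$ with $|B(y,r)\setminus\Omega|\ge cr^d$ for all $y\in\partial\Omega$ and $r\le r_0$. Then \eqref{eq:law} holds for every process satisfying Assumption~\ref{ass}. This applies to all bounded Lipschitz sets, hence to all bounded $C^{1,\kappa}$ sets.
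\end{proposition}

\begin{proof}
If $y\notin\Omega$, then $B(y,r/2)$ either misses $\Omega$ or meets $\partial\Omega$. So the density bound holds for all $y\notin\Omega$, with a smaller $c$. Let $a$ and $U_s$ be as in Section~\ref{sec:erosion}, and take a maximal family of disjoint balls $B(y_i,as)$ with $y_i\in T_s$. Each meets $U_s$ in volume at least $c(as)^d$. By Proposition~\ref{prop:key}(b) there are $o(s^{1-d})$ of them. The balls $B(y_i,3s)$ cover $T_s+B_s$, which gives Theorem~\ref{thm:all}(iv). Bounded Lipschitz sets have finite perimeter and uniform exterior cones, so they satisfy the hypothesis.
\end{proof}

\subsection{Brownian motion and symmetric L\'evy processes}
Let $X$ be a symmetric L\'evy process with exponent $\Psi$. Let $F$ be compact, with first entrance time $\zeta_F$. The variational and probabilistic definitions of capacity agree (see \cite[Sections~2.2 and~4.2]{FOT} and \cite[Chapter~II]{Bertoin}):
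\[
\mathrm{Cap}_t(F):=\inf_{\substack{f\in C_c^\infty\\ f\ge1\text{ on }F}}\int(1+t\Psi(\xi))|\hat f(\xi)|^2\frac{d\xi}{(2\pi)^d}
=\int\E_x[e^{-\zeta_F/t}]\,dx .
\]
The last integral equals $\int_0^\infty e^{-u}\cC_{ut}(F)\,du$. Monotonicity in time and \eqref{eq:subadd} below give
\begin{equation}\label{eq:cap}
e^{-1}\cC_t(F)\le\mathrm{Cap}_t(F)\le2\,\cC_t(F).
\end{equation}

\begin{proposition}\label{prop:bm}
Brownian motion satisfies \eqref{eq:law} on $\Omega$ if and only if
\begin{equation}\label{eq:wiener}
\inf\Big\{\int\big(f^2+s^2|\nabla f|^2\big)dx:\ f\in C_c^\infty,\ f\ge1\text{ on }T_s\Big\}=o(s).
\end{equation}
In that case $\cL\sim\cM$ on $\Omega$ for every nonzero symmetric L\'evy process.
\end{proposition}

\begin{proof}
For Brownian motion, $m$ is continuous and $m(t)\sim c\sqrt t$. Thus \eqref{eq:cap} turns \eqref{eq:crit} into \eqref{eq:wiener}.

Now let $X$ be symmetric and $m=m(t)\le1/8$. For $|\xi|\le1/(4m)$,
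\[
1-e^{-t\Psi(\xi)}=\E[1-\cos\langle\xi,X_t\rangle]\le\frac{\E[|X_t|\wedge1]}{4m}\le\frac14,
\]
so $t\Psi(\xi)\le1$. Since $\Psi(n\xi)\le n^2\Psi(\xi)$ for integers $n$, we get $t\Psi(\xi)\le(1+4m|\xi|)^2$ for all $\xi$. Hence $\mathrm{Cap}_t(T_m)$ is at most a constant times the left side of \eqref{eq:wiener} with $s=m$, and \eqref{eq:crit} follows.
\end{proof}

For $d\ge2$, condition \eqref{eq:wiener} is strictly weaker than (i). Indeed, deleting a countable compact set from a ball does not change the Brownian heat loss, but it can destroy (iv).

\subsection{Stable processes of index at most one}

\begin{proposition}\label{prop:stable}
Let $X$ be isotropic $\alpha$-stable with $\alpha\le1$. If $\cH^{d-1}(\partial\Omega)<\infty$, then $\cL\sim\cM$. In particular, the Cauchy process satisfies $\cL(t)/\mu(t)\to\Per(\Omega)$ on every such set.
\end{proposition}

\begin{proof}
By \eqref{eq:cap}, $\cC_1(B_1)<\infty$. Scaling and \eqref{eq:subadd} give
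\begin{equation}\label{eq:ball}
\cC_t(B_r)\le(1+tr^{-\alpha})\,\cC_{r^\alpha}(B_r)=Cr^{d-1}(r+tr^{1-\alpha}).
\end{equation}
Cover $\partial\Omega$ by balls of arbitrarily small radii $r_i$ with $\sum r_i^{d-1}$ bounded. This shows that $\cC_t(\partial\Omega)=0$ if $\alpha<1$, and $\cC_t(\partial\Omega)=O(t)$ if $\alpha=1$. By Lemma~\ref{lem:m}, in both cases $\cC_t(\partial\Omega)=o(m(t))$ and $t=O(m(t))$. In view of \eqref{eq:ball}, condition \eqref{eq:crit} follows once we cover $T_s\setminus\overline\Omega$ by balls of radii $r_i\le5s$ with $\sum r_i^{d-1}\to0$ as $s\downarrow0$.

We adapt the covering argument behind the boxing inequality \cite{Gustin}. For $y\in T_s\setminus\overline\Omega$, the proportion of $B(y,r)$ outside $\Omega$ is $1$ for small $r$ and at most $1/4$ for $r=s$. So it equals $3/4$ at some $r_y<s$. Let $G_s$ be the set of $z\in\partial^*\Omega$ such that, for every $r\le s$, the set $\Omega$ and its tangent half-space at $z$ differ inside $B(z,2r)$ by volume at most $|B_r|/8$. By (P1) in Section~\ref{sec:prelim}, $G_s$ increases to $\partial^*\Omega$ as $s\downarrow0$.

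Suppose that $z\in G_s\cap B(y,r_y)$. The proportion of $B(y,r)$ outside the tangent half-space at $z$ is then at least $5/8$ for $r=r_y$, and at most $3/8$ for $r=s$. The first bound places $y$ outside the half-space and the second places it inside. Hence $B(y,r_y)$ misses $G_s$. By (P2), $r_y^{d-1}\le C\sigma(B(y,r_y))$. The $5r$-covering lemma now gives a cover with $\sum r_i^{d-1}\le C\sigma(\partial^*\Omega\setminus G_s)\to0$.
\end{proof}

\subsection{A perforated ball}
The next example is of the ``crushed ice'' type \cite{RT}. Its hypothesis holds whenever the closed range $R_t=\overline{X([0,t])}$ has Hausdorff dimension greater than one. For $d\ge2$ this includes isotropic $\alpha$-stable processes with $1<\alpha\le2$ \cite{BG} and all fractional Brownian motions \cite[Chapter~18]{Kahane}. The range of $\alpha$ in Proposition~\ref{prop:stable} is therefore optimal.

\begin{proposition}\label{prop:ice}
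Let $d\ge2$. Suppose that for each $t>0$, almost surely $r^{1-d}|R_t+B_r|\to\infty$ as $r\downarrow0$. Let $g>0$ satisfy $g(0+)=0$. There is a bounded domain $\Omega$, with boundary smooth except at one point, such that $\cH^{d-1}(\partial\Omega)=\Per(\Omega)<\infty$ and $\cL(t)/g(t)\to\infty$ as $t\downarrow0$.
\end{proposition}

\begin{proof}
For $n\ge1$ let $\ell_n=2^{-n-2}$ and $D_n=B(2^{-n}e_1,\ell_n)$. Choose $t_n\downarrow0$ so that $\P(\rho_{t_n}\le\ell_n/4)\ge1/2$ and $g\le\ell_{n+1}^d/n$ on $(0,t_n]$. We shall find a finite union $F_n\subset D_n$ of disjoint closed balls with
\begin{equation}\label{eq:Fn}
\cH^{d-1}(\partial F_n)\le C\ell_n^d,\qquad \E\big|(D_n\setminus F_n)\cap(F_n-R_{t_n})\big|\ge c\ell_n^d,
\end{equation}
where all constants depend only on $d$. Then $\Omega=B(0,1)\setminus(\{0\}\cup\bigcup_nF_n)$ has the required properties, because $\cL(t)\ge c\ell_{n+1}^d\ge cn\,g(t)$ for $t\in[t_{n+1},t_n]$.

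Fix $n$ and $r<\ell_n/8$. Form a random set $F$, independent of $X$, by keeping each ball $y+B_r\subset D_n$ with $y\in3r\mathbb Z^d$ independently with probability $r$. The mean of $\cH^{d-1}(\partial F)$ is at most $C_1\ell_n^d$.

Let $K\subset B_{\ell_n/4}$ be compact, and let $N(x)$ count the points of $3r\mathbb Z^d$ in $x+K+B_r$. This function is periodic, with mean $\bar N=(3r)^{-d}|K+B_r|$. Moreover $N(x)\le|K+B_{2r}|/|B_r|\le C\bar N$. So $N\ge\bar N/2$ on a fixed proportion of each period cell. If $x$ lies in the ball concentric with $D_n$ of half its radius, then $x+K$ meets $F$ with probability at least $1-e^{-rN(x)}$.

Take $K=R_{t_n}$ on the event $\{\rho_{t_n}\le\ell_n/4\}$. Then $r\bar N\to\infty$ as $r\downarrow0$. By Fatou's lemma, $I(F)=\E|D_n\cap(F-R_{t_n})|$ has mean at least $2c_1\ell_n^d$ for small $r$. Since $I(F)\le|D_n|$, we have $I(F)\ge c_1\ell_n^d$ with probability at least some $c_2>0$. By Markov's inequality, one such $F$ also has $\cH^{d-1}(\partial F)\le2C_1\ell_n^d/c_2$. Its volume is at most $Cr\ell_n^d$, so \eqref{eq:Fn} holds when $r$ is small.
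\end{proof}

\section{Preliminaries: Perimeter and the range of the process}\label{sec:prelim}

We use three standard facts about sets of finite perimeter; see \cite[Chapter~3]{AFP} and, for (P1), also \cite[Theorem~15.5]{Maggi}.
\begin{enumerate}
\item[(P1)] For $z\in\partial^*\Omega$ and $s\downarrow0$, the sets $(\Omega-z)/s$ converge in $L^1_{\rm loc}$ to $\{w:\langle w,\nu(z)\rangle<0\}$. The measures $s^{1-d}\sigma(z+s\,\cdot)$ converge vaguely to $\cH^{d-1}$ on $\nu(z)^\perp$.
\item[(P2)] $\min\{|B\cap\Omega|,|B\setminus\Omega|\}\le C_d\,r\,\sigma(B)$ for every ball $B=B(x,r)$.
\item[(P3)] $|\Omega\setminus(\Omega-y)|\le\Per(\Omega)|y|$ for every $y\in\R^d$.
\end{enumerate}

From now on $K$ denotes a compact set containing $0$. Put $\rho(K)=\max_{k\in K}|k|$ and $h_K(v)=\max_{k\in K}\langle k,v\rangle$, and define
\[
V(K)=|\{x\in\Omega:x+K\not\subset\Omega\}|,\qquad \cP(K)=\int h_K(\nu)\,d\sigma .
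\]
The functional $\cP$ is monotone, homogeneous of degree one, and Lipschitz for the Hausdorff distance with constant $\Per(\Omega)$. Moreover
\begin{equation}\label{eq:Pcomp}
c\,\rho(K)\le\cP(K)\le\Per(\Omega)\rho(K)
\end{equation}
for some $c>0$. To see the first inequality, note that the continuous function $v\mapsto\int\langle v,\nu\rangle^+d\sigma$ cannot vanish on the unit sphere. Otherwise the indicator of $\Omega$ would be monotone in some direction, contradicting $0<|\Omega|<\infty$.

Let $S=\{k_0,\dots,k_{n-1}\}$ with $k_0=0$, and let $K\subset\bigcup_i(k_i+K_i)$. The definition of $V$ and (P3) give
\begin{equation}\label{eq:chain}
V(K)\le V(S)+\sum_{i=0}^{n-1}V(K_i),\qquad V(S)\le\Per(\Omega)\sum_{i=1}^{n-1}|k_i-k_{i-1}|.
\end{equation}

Let $F$ be closed and $I$ a bounded time interval. Then $F-X(I)$ and $F-\overline{X(I)}$ differ by a null set. Indeed, the closure adds only countably many points, and if $k_j\to k$ then $F-k_j\to F-k$ in $L^1_{\rm loc}$. With $R_t=\overline{X([0,t])}$, right continuity and Fubini's theorem therefore give
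\[
\cL(t)=\E[V(R_t)],\qquad \cC_t(F)=\E|F-R_t| .
\]
For a L\'evy process, $R_{t+t'}$ is the union of $R_t$ and a translate of a copy of $R_{t'}$. Hence $m$ and $t\mapsto\cC_t(F)$ are subadditive, and
\begin{equation}\label{eq:subadd}
\cC_{ut}(F)\le\lceil u\rceil\,\cC_t(F),\qquad u>0.
\end{equation}

\section{The erosion functional}\label{sec:erosion}

The first lemma passes from blow-ups at boundary points to global volumes.

\begin{lemma}\label{lem:blow}
Let $s_j\downarrow0$, let $C,L\ge1$, and let $A_j$ be Borel sets such that
\begin{equation}\label{eq:dom}
|A_j\cap B(x,s_j)|\le C\min\{|B(x,Ls_j)\cap\Omega|,\,|B(x,Ls_j)\setminus\Omega|\}
\end{equation}
for all $x$ and $j$. Suppose that for each $z\in\partial^*\Omega$ the sets $(A_j-z)/s_j$ converge in $L^1_{\rm loc}$ to a slab $\{w:-\ell(z)<\langle w,\nu(z)\rangle<0\}$, where $\ell(z)\ge0$. Then $|A_j|/s_j\to\int\ell\,d\sigma$.
\end{lemma}

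\begin{proof}
Let $\phi(w)=(L+1-|w|)^+$ and
\[
f_j(x)=\frac{|A_j\cap B(x,s_j)|}{|B_{s_j}|},\qquad g_j(x)=s_j^{1-d}\int\phi\Big(\frac{x-z}{s_j}\Big)\sigma(dz).
\]
By \eqref{eq:dom} and (P2), $f_j\le C'g_j$. With the convention $0/0=0$, Fubini's theorem gives
\begin{equation}\label{eq:fub}
\frac{|A_j|}{s_j}=\frac1{s_j}\int\frac{f_j}{g_j}\,g_j\,dx=\iint\phi(w)\,\frac{f_j}{g_j}(z+s_jw)\,dw\,\sigma(dz).
\end{equation}
Fix $z$ and $w$, and let $p=\langle w,\nu(z)\rangle$. Then $f_j(z+s_jw)\to f(p)$, where $f(p)$ is the proportion of $B(w,1)$ lying in the slab. By (P1),
\[
g_j(z+s_jw)\to g(p):=\int_{\nu(z)^\perp}\phi(p\nu(z)+y)\,\cH^{d-1}(dy).
\]
We have $f\le C'g$, and $g(p)>0$ whenever $\phi(w)>0$. By dominated convergence the inner integral in \eqref{eq:fub} tends to $\int_\R(f/g)g\,dp=\int_\R f\,dp=\ell(z)$. It is bounded by $C'\int\phi$, and $\sigma$ is finite, so the lemma follows.
\end{proof}

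Let $\Theta(p)=|\{y\in B_1:y_1>-p\}|/|B_1|$, and define $a\in(0,1)$ by $\Theta(-a)=1/4$. Put
\[
\theta_s(x)=\frac{|B(x,s)\setminus\Omega|}{|B_s|},\qquad \Omega_s=\{\theta_s\le\tfrac14\},\qquad U_s=(\Omega_s+B_{as})\setminus\Omega .
\]
The function $\theta_s$ is continuous and tends to $1$ at infinity, so $\Omega_s$ and $T_s=\Omega_s\setminus\Omega$ are compact. By (P1), for $z\in\partial^*\Omega$,
\begin{equation}\label{eq:theta}
\theta_s(z+sw)\to\Theta(\langle w,\nu(z)\rangle)\quad\text{locally uniformly in }w.
\end{equation}

\begin{proposition}\label{prop:key}
Fix $n,L\ge1$. As $s\downarrow0$, the following hold uniformly in $K$.
\begin{enumerate}
\item[(a)] $V(K)=\cP(K)+o(s)$ if $\rho(K)\le s$ and $K$ has at most $n$ points.
\item[(b)] $|U_s|=o(s)$.
\item[(c)] $V(K)\le\cP(K)+|T_s-K|+s\Per(\Omega)+o(s)$ if $\rho(K)\le Ls$.
\item[(d)] $V(K)\ge\cP(K)+|T_s-K|-o(s)$ if $\rho(K)\le as/2$.
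\end{enumerate}
\end{proposition}

Part (a) is a uniform form of \cite[Theorem~1]{KR1}.

\begin{proof}
By compactness, in (a) and (c) it suffices to consider sequences $s_j\downarrow0$ and $K_j$ such that $K_j/s_j$ converges in Hausdorff distance to some $K_\infty$. In (a) we may also assume that the points of $K_j/s_j$, listed with repetitions, converge individually. We drop the index $j$.

(a) Let $A=\{x\in\Omega:x+K\not\subset\Omega\}$. The set $A\cap B(x,s)$ lies in $\Omega$ and is covered by $n$ translates of $B(x,2s)\setminus\Omega$. So \eqref{eq:dom} holds. As $A$ is a finite Boolean combination of translates of $\Omega$, (P1) shows that its blow-ups converge to the slab with $\ell=h_{K_\infty}(\nu)$. Apply Lemma~\ref{lem:blow}.

(b) The set $U_s$ lies outside $\Omega$. If it meets $B(x,s)$, then $|B(x,3s)\cap\Omega|\ge\frac34|B_s|$. So \eqref{eq:dom} holds. If $\langle w,\nu(z)\rangle>0$, then by \eqref{eq:theta} we have $\theta_s>1/4$ on $z+sw+B_{as}$ for small $s$, whence $z+sw\notin U_s$. In the opposite half-space, the blow-ups of $\R^d\setminus\Omega$ vanish in $L^1_{\rm loc}$. Lemma~\ref{lem:blow} applies with $\ell=0$.

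(c) Let $A=\{x\in\Omega:x+K\not\subset\Omega_s\}$. If $A$ meets $B(x,s)$, then $|B(x,(L+2)s)\setminus\Omega|\ge\frac14|B_s|$. Since $A\subset\Omega$, \eqref{eq:dom} holds with $L+2$ in place of $L$. By \eqref{eq:theta},
\[
\max_{k\in K}\theta_s(z+sw+k)\to\Theta\big(\langle w,\nu(z)\rangle+h_{K_\infty}(\nu(z))\big).
\]
So the blow-ups of $A$ converge to the slab with $\ell=h_{K_\infty}(\nu)+a$. Lemma~\ref{lem:blow} gives $|A|=\cP(K)+as\Per(\Omega)+o(s)$. Finally, if $x\in\Omega\setminus A$ and $x+K\not\subset\Omega$, then $x+K$ meets $\Omega_s\setminus\Omega$, that is, $x\in T_s-K$.

(d) Fix $\eps>0$. Choose an $\eps s$-net $S\subset K$ that contains $0$ and has at most $n=n(\eps,d)$ points. Let $W=\{x\in T_s-K:x+S\subset\Omega\}$. Every point of $W$ is counted by $V(K)$ and not by $V(S)$, so $V(K)\ge V(S)+|W|$.

If $x\in(T_s-K)\setminus W$, there are $k\in K$ and $k'\in S$ with $x+k\in\Omega_s$ and $x+k'\notin\Omega$. Since $|k-k'|\le as$, we get $x+k'\in U_s$. Hence $|W|\ge|T_s-K|-n|U_s|$. Parts (a) and (b) now give
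\[
V(K)\ge\cP(K)-\eps s\Per(\Omega)+|T_s-K|-o(s).
\]
As $\eps$ is arbitrary, (d) follows.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Taking $s=2\rho(K)/a$ in Proposition~\ref{prop:key}(d), we obtain $\omega\ge0$ with $\omega(0+)=0$ such that
\begin{equation}\label{eq:low}
V(K)\ge\cP(K)-\omega(\delta)\rho(K)\qquad\text{whenever }\rho(K)\le\delta .
\end{equation}
Let $X$ be a process with $m(t)>0$ for $t>0$. For $0<\delta\le1/2$ put
\[
\Delta_\delta(t)=\E[V(R_t)-\cP(R_t);\ \rho_t\le\delta].
\]
Call a function $G$ a \emph{main term} if $G(t)\asymp m(t)$ as $t\downarrow0$ and
\[
\limsup_{t\downarrow0}\frac{|\cL(t)-G(t)-\Delta_\delta(t)|}{m(t)}\longrightarrow0
\]
as $\delta\downarrow0$ along some sequence.

\begin{lemma}\label{lem:main}
Under Assumption~\ref{ass}, $\cA$ is a main term.
\end{lemma}

\begin{proof}
The quantities $\cL(t)$, $\cA(t)$ and $m(t)$ are expectations of uniformly bounded variables. On $\{\rho_t\le\delta\}$ these variables equal $V(R_t)$, $\cP(R_t)$ and $\rho_t$, respectively. The complementary event has probability $o(m(t))$. Hence $\cL-\cA-\Delta_\delta=o(m)$, and $\cA\asymp m$ by \eqref{eq:Pcomp}.
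\end{proof}

\begin{proposition}\label{prop:low}
If $G$ is a main term, then $\liminf_{t\downarrow0}\cL(t)/G(t)\ge1$. If moreover $\cL\sim G$, then for each $M>0$,
\begin{equation}\label{eq:thin}
\E\big[|T_s-R_t|;\ \rho_t\le Mm(t)\big]=o(m(t)),\qquad\text{where }s=2Mm(t)/a .
\end{equation}
\end{proposition}

\begin{proof}
Use Proposition~\ref{prop:key}(d) on $\{\rho_t\le Mm(t)\}$, and \eqref{eq:low} on $\{Mm(t)<\rho_t\le\delta\}$. For small $t$ this gives
\[
\Delta_\delta(t)\ge\E\big[|T_s-R_t|;\ \rho_t\le Mm(t)\big]-\omega(\delta)m(t)-o(m(t)).
\]
Divide by $m(t)$, let $t\downarrow0$, and then let $\delta\downarrow0$. Both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A ball is covered by finitely many translates of any smaller ball. So for each fixed $c>0$, condition (iv) is equivalent to $|T_s+B_{cs}|=o(s)$. Also, (i) says that $V(B_r)=\cP(B_r)+o(r)$.

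\emph{(i) implies (iv).} Apply Proposition~\ref{prop:key}(d) to $K=B_{as/2}$.

\emph{(iv) implies (i) and (ii).} Apply Proposition~\ref{prop:key}(c) with $s=\rho(K)/L$, noting that $|T_s-K|\le|T_s+B_{Ls}|=o(s)$. Since $L$ is arbitrary, this and \eqref{eq:low} give $\omega'$ with $\omega'(0+)=0$ such that
\[
|V(K)-\cP(K)|\le\omega'(\delta)\rho(K)\qquad\text{whenever }\rho(K)\le\delta .
\]
The case $K=B_r$ is (i). The case $K=R_t$ gives $|\Delta_\delta(t)|\le\omega'(\delta)m(t)$, and (ii) follows from Lemma~\ref{lem:main}.

\emph{(ii) implies (iii).} For fractional Brownian motion, $R_t$ has the law of $t^HR_1$, and $\E[\rho_1^2]<\infty$. So $m$ is continuous, $m(t)\sim t^H\E[\rho_1]$, and $\P(\rho_t>\eps)=O(t^{2H})$. Thus Assumption~\ref{ass} holds.

\emph{(iii) implies (iv).} When $Hd<1$, the occupation measure of the path on $[0,1]$ almost surely has a continuous density \cite{Pitt}. So $R_1$ has nonempty interior. By scaling, there are $M,c,p>0$ such that for all small $t$, with probability at least $p$, we have $\rho_t\le Mm(t)$ and $R_t$ contains a closed ball of radius $cs$. Here $s=2Mm(t)/a$. On this event $|T_s-R_t|\ge|T_s+B_{cs}|$. Since $s$ takes all small positive values as $t$ varies, \eqref{eq:thin} gives (iv).
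\end{proof}

\begin{remark}
If $\Omega\subset\R^2$ is bounded and has connected complement, Brownian motion can be used in (iii). Indeed, filling in the bounded components of $\R^2\setminus K$ then changes none of $V(K)$, $\cP(K)$ and $\rho(K)$. So \eqref{eq:thin} holds for the filled range, which contains a disc with positive probability.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Let $\Omega=(0,r)^d$ with $r<1/2$. Let $Z$ be the sum of the $2d$ variables $h_{R_t}(\pm e_i)\wedge1$. Then $Z\ge\rho_t\wedge1$ and $\cA(t)=r^{d-1}\E[Z]\le2d\,m(t)$. If $w_i$ is the width of $R_t$ in the direction $e_i$, then
\[
V(R_t)=r^d-\prod_i(r-w_i)^+\le r^{d-1}\min\Big\{r,\sum_iw_i\Big\}=r^{d-1}(Z\wedge r).
\]
Therefore $\cA(t)-\cL(t)\ge r^{d-1}\E[(Z-r)^+]\ge r^d\,\P(\rho_t>2r)$. By \eqref{eq:law}, the left side is $o(m(t))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:levy}}\label{sec:levy}

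In this section $X$ is a L\'evy process that is not identically zero. Then $m$ is positive on $(0,\infty)$, nondecreasing and subadditive, with $m(0+)=0$. In particular, $m$ is continuous.

\begin{lemma}\label{lem:m}
If $X$ has bounded variation, then $m(t)\asymp t$. Otherwise $t=o(m(t))$ and Assumption~\ref{ass} holds. In both cases there are $C,t_0>0$ such that
\begin{equation}\label{eq:rev}
m(t/n)\le Cn^{-1/2}m(t)\qquad\text{for }t\le t_0\text{ and }n=1,2,\dots
\end{equation}
\end{lemma}

\begin{proof}
For bounded variation, $m(t)\le t\big(|\gamma|+\int(|y|\wedge1)\,\Pi(dy)\big)$, while $m(1)\le\lceil1/t\rceil m(t)$. This gives $m(t)\asymp t$, and hence \eqref{eq:rev}.

For unbounded variation, write $X$ as the sum of a linear drift, a compound Poisson process, and a L\'evy martingale $Y$ with jumps of size at most $1$. Let $Y_t^*=\sup_{u\le t}|Y_u|$. Doob's inequality gives $\E[(Y_t^*)^2]=O(t)$. Consequently
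\[
\P(\rho_t>\eps)=O(t),\qquad m(t)=\E[Y_t^*]+O(t).
\]
Let $[Y]$ be the sum of the quadratic variations of the coordinates. Davis's inequality \cite[Theorem~26.12]{Kall} gives $\E[Y_t^*]\asymp q(t):=\E\big[[Y]_t^{1/2}\big]$, with constants depending only on $d$.

If $Y$ has a Gaussian part, then $q(t)\ge c\sqrt t$. If not, then $\int_{|y|\le1}|y|\,\Pi(dy)=\infty$. Keeping only the first jump of $Y$ larger than $\eta$ shows that $\liminf_{t\downarrow0}q(t)/t\ge\int_{\eta<|y|\le1}|y|\,\Pi(dy)$ for each $\eta>0$. In either case $t=o(q(t))$. So $m\asymp q$, and Assumption~\ref{ass} holds.

Finally, $[Y]_t^{1/2}$ is the Euclidean norm of a vector of $n$ copies of $[Y]_{t/n}^{1/2}$. Jensen's inequality gives $q(t)\ge\sqrt n\,q(t/n)$, which proves \eqref{eq:rev}.
\end{proof}

\begin{lemma}\label{lem:M}
$\cM$ is a main term.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:main} and~\ref{lem:m}, we may assume bounded variation. Then
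\[
\cM(t)/t=\cP(\{0,\gamma\})+\int V(\{0,y\})\,\Pi(dy)\in(0,\infty),
\]
so $\cM\asymp m$. Fix $\delta$ with $\Pi(|y|=\delta)=0$. Let $\Phi(K)=\cP(K)$ if $\rho(K)\le\delta$, and $\Phi(K)=V(K)$ otherwise. Then $\Phi$ is bounded and $\cL(t)-\Delta_\delta(t)=\E[\Phi(R_t)]$.

Fix $\eta\in(0,1)$, and call a jump large if its size exceeds $\eta$. Let $J_t$ be the total length of the other jumps up to time $t$. It is independent of the large jumps, and $\E[J_t]=t\kappa(\eta)$, where $\kappa(\eta)=\int_{|y|\le\eta}|y|\,\Pi(dy)$. Two or more large jumps occur by time $t$ with probability $O(t^2)$.

If there is no large jump, $R_t$ is within Hausdorff distance $J_t$ of the segment $[0,\gamma t]$. For small $t$, the event $\rho_t>\delta$ then forces $J_t\ge\delta/2$. Hence $|\Phi(R_t)-t\cP(\{0,\gamma\})|\le C_\delta J_t$.

If there is exactly one large jump $y$, put $b_t=|\gamma|t+J_t$. Then $|X_t-y|\le b_t$ and $\{0,X_t\}\subset R_t\subset\{0,y\}+B_{b_t}$. By \eqref{eq:chain} and (P3),
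\[
V(\{0,y\})-\Per(\Omega)b_t\le V(R_t)\le V(\{0,y\})+2V(B_{b_t}).
\]
Since $\Omega$ is open and of finite volume, $V(B_r)\to0$ as $r\downarrow0$. So, given this jump, $\Phi(R_t)\to\Phi(\{0,y\})$ in probability whenever $|y|\ne\delta$.

Add the three contributions, let $t\downarrow0$, and then let $\eta\downarrow0$. We obtain
\[
\lim_{t\downarrow0}t^{-1}\E[\Phi(R_t)]=\cP(\{0,\gamma\})+\int\Phi(\{0,y\})\,\Pi(dy).
\]
This differs from $\cM(t)/t$ by at most $\Per(\Omega)\kappa(\delta)$, which tends to $0$ with $\delta$.
\end{proof}

\begin{lemma}\label{lem:scale}
If $\cC_t(T_{\lambda m(t)})=o(m(t))$ for some $\lambda>0$, the same holds for every $\lambda'\in(0,\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rev} and continuity, there is $n$ such that each small $t$ admits $t'\in[t/n,t]$ with $\lambda m(t')=\lambda'm(t)$. By \eqref{eq:subadd}, $\cC_t(T_{\lambda'm(t)})\le n\,\cC_{t'}(T_{\lambda m(t')})=o(m(t))$.
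\end{proof}

Next we make the standard decomposition of the path at successive exit times. Fix $t$ with $m=m(t)\le1/2$, and put
\[
\tau_0=0,\qquad\tau_{i+1}=\inf\{u>\tau_i:|X_u-X_{\tau_i}|>2m\},\qquad N=\#\{i\ge0:\tau_i\le t\}.
\]
These times are almost surely finite. By the strong Markov property, the successive pieces of path, including their durations and terminal increments, are independent and identically distributed. Markov's inequality gives $\P(\tau_1\le t)\le\P(\rho_t\ge2m)\le1/2$. Hence $\P(N>i)\le2^{-i}$, $\E[N]\le2$ and $\E[N^2]\le6$.

Let $K_i$ be the closure of $\{X_u-X_{\tau_i}:\tau_i\le u<\tau_{i+1},\ u\le\tau_i+t\}$. Then $\rho(K_i)\le2m$ and $R_t\subset\bigcup_{i<N}(X_{\tau_i}+K_i)$.

\begin{lemma}\label{lem:pieces}
For every compact set $F$,
\[
\cC_t(F)\le\E\sum_{i<N}|F-K_i|\le4\,\E\big[|F-R_t|;\ \rho_t\le4m\big]\le4\,\cC_t(F).
\]
\end{lemma}

\begin{proof}
Only the middle inequality needs proof. Since $K_i$ is independent of $\{N>i\}$, the sum has mean at most $2\E|F-K_0|$. Let $\zeta_x$ be the first entrance time of $x+X$ into $F$. Then
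\[
\E|F-K_0|=\int\P(\zeta_x\le t,\ \zeta_x<\tau_1)\,dx .
\]
On the event in this integral, $\rho_{\zeta_x}\le2m$. With conditional probability at least $1/2$, the process stays within $2m$ of $X_{\zeta_x}$ for a further time $t$. In that case $x\in F-R_t$ and $\rho_t\le4m$. Integrating in $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
The lower bound follows from Lemma~\ref{lem:M} and Proposition~\ref{prop:low}. If $\cL\sim\cM$, then \eqref{eq:thin} with $M=4$ and Lemma~\ref{lem:pieces} give $\cC_t(T_{8m/a})=o(m)$. Lemma~\ref{lem:scale} then yields \eqref{eq:crit}.

Conversely, assume \eqref{eq:crit}. Fix $\eps\in(0,1)$, $\Lambda\ge1$, an integer $n\ge1$ and $\delta\le1/2$. We bound $\Delta_\delta(t)$ from above for $t$ so small that $\Lambda m<\delta$.

By Proposition~\ref{prop:key}(c) with $s=\eps m$, and by Lemma~\ref{lem:scale}, the event $\{\rho_t\le\Lambda m\}$ contributes at most
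\[
\eps m\Per(\Omega)+\cC_t(T_{\eps m})+o(m)=\eps m\Per(\Omega)+o(m).
\]

It remains to treat $E=\{\Lambda m<\rho_t\le\delta\}$, which has probability at most $1/\Lambda$. Let $S=\{X_{\tau_i}:i<N\}$. Since $S\subset R_t$, \eqref{eq:chain} gives
\[
V(R_t)-\cP(R_t)\le V(S)-\cP(S)+\sum_{i<N}V(K_i).
\]
Proposition~\ref{prop:key}(c) with $s=m$ shows that $V(K_i)\le4m\Per(\Omega)+|T_m-K_i|$ for small $t$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:pieces} and \eqref{eq:crit},
\[
\E\Big[\sum_{i<N}V(K_i);\ E\Big]\le4m\Per(\Omega)\sqrt{6/\Lambda}+o(m).
\]
By Proposition~\ref{prop:key}(a) with $s=\rho(S)$, there is $\omega_n$ with $\omega_n(0+)=0$ such that
\[
\E[V(S)-\cP(S);\ E,\ N\le n]\le\omega_n(\delta)\,m .
\]

To handle $N>n$, let $\xi_i=|X_{\tau_i}-X_{\tau_{i-1}}|\wedge1$ if $\tau_i-\tau_{i-1}\le t$, and $\xi_i=0$ otherwise. Then $\E[\xi_i]\le m$. On $E$ all steps of $S$ have length at most $2\delta\le1$, so \eqref{eq:chain} gives $V(S)\le\Per(\Omega)\sum_{1\le i<N}\xi_i$. The event $\{N>i\vee n\}$ forces each of the first $i\vee n$ pieces to last at most $t$. By independence,
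\[
\E[V(S);\ E,\ N>n]\le\Per(\Omega)\sum_{i\ge1}2^{1-(i\vee n)}m=\Per(\Omega)(n+1)2^{1-n}m .
\]

Adding the four bounds, we find
\[
\limsup_{t\downarrow0}\frac{\Delta_\delta(t)}{m(t)}\le\Per(\Omega)\Big(\eps+4\sqrt{6/\Lambda}+(n+1)2^{1-n}\Big)+\omega_n(\delta).
\]
Let $\delta\downarrow0$ along the sequence given by Lemma~\ref{lem:M}. Then let $n,\Lambda\to\infty$ and $\eps\downarrow0$. This gives $\limsup_{t\downarrow0}\cL(t)/\cM(t)\le1$, as required.
\end{proof}

\end{document}
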